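\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Koml\'os bound for matroid intersection with applications to\\ multi-color discrepancy and fair division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case $k$-color discrepancy of a system of $n$ sets is now known to be $\Theta(\sqrt n)$. We show that this bound survives arbitrary matroid constraints, provided that they leave a little room. Suppose that every color class must be independent in a matroid of its own, and that each matroid covers the elements with at most $(1-\eps)k$ independent sets. If every element belongs to at most $t\le n$ sets, then there is a feasible $k$-coloring of discrepancy $O(\sqrt t/\eps)$, whatever the numbers of elements and colors. This is optimal in both $t$ and $\eps$, already for two colors.

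The result follows from a rounding theorem that extends the recently proved Koml\'os conjecture from the cube to matroids and their intersections. Assign a vector of Euclidean norm at most one to each element. Then every fractional basis of a matroid can be rounded to a basis with error $O(1)$ in each coordinate. Every fractional common independent set of two matroids, with slack $\eps$ in just one of them, can be rounded with error $O(1/\eps)$. Both roundings preserve the marginals. For indivisible items and $k$ groups of $n$ agents in total, we obtain complete feasible allocations that are envy-free, and even consensus divisions, up to $O(\sqrt n/\eps)$ items. We also obtain proportionality up to $O(\sqrt{n_h}/\eps)$ items for every group with $n_h$ members.
\end{abstract}

\section{Introduction}
When indivisible items are divided among groups, all members of a group share one bundle although they may value it differently. Envy-freeness up to one item, which is always attainable for individuals, may then be impossible. One asks instead for envy-freeness or proportionality up to $d$ items (EF$d$ and PROP$d$), or for a consensus $1/k$-division up to $d$ items (CD$d$), in which every agent finds all $k$ bundles nearly equal. \citet{MS22} showed that $d\in O(\sqrt n)$ suffices for $n$ agents. Their tool is the \emph{multi-color discrepancy} of \citet{DS03}: items are elements, bundles are colors, and each agent contributes sets that should be split evenly among the colors.

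\citet{CLS25} proved a lower bound of $\Omega(\sqrt{n/\ln k})$ for multi-color discrepancy and for CD$d$, and asked for tight bounds for all three fairness notions. \citet{MM26} removed the logarithm. \citet{D26} showed that the bound $O(\sqrt n)$ for envy-freeness is tight even for couples, and \citet{SSCK26} obtained nearly tight bounds for proportionality.

All these results assume that any set of items is an acceptable bundle. In many applications it is not: there may be quotas on categories, a bundle may have to be matched to the positions of a team, or a set of links may have to be acyclic. The standard model for such restrictions requires each bundle to be independent in a \emph{matroid}, which may depend on its recipient \citep{BB18,DFS23}. Much less is known here. Even for a single set and a common matroid, the existence of a balanced partition into bases was established only recently \citep{ALRV26}.

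The difficulty is that a feasible coloring must respect two matroids at once. One gives each element a single color, and the other constrains the color classes. Discrepancy methods round a fractional solution by moving it in a space of large dimension. The intersection of two matroids, however, can have faces with arbitrarily many fractional coordinates and only one degree of freedom. The perfect matchings of a long even cycle are the simplest example.

\subsection{Our contribution}
We prove that the optimal unconstrained bounds hold under arbitrary matroid constraints with constant slack. If each of the $k$ matroids covers the elements with at most $(1-\eps)k$ independent sets, and every element lies in at most $t$ sets, then some feasible $k$-coloring has discrepancy $O(\sqrt t/\eps)$ (Theorem~\ref{thm:color}). To our knowledge, no bound independent of the number of elements was known for general matroids and set systems. For two colors we prove a matching lower bound (Theorem~\ref{thm:lower}), which also shows that the slack cannot be dispensed with. The consequences for fair division are Theorems~\ref{thm:cd} and~\ref{thm:prop}.

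These results come from a general theorem. The Koml\'os conjecture, proved by \citet{GFL26a} (see also \citealp{KL26}), says that if the columns of a matrix $A$ have Euclidean norm at most one, then every $x\in[0,1]^m$ can be rounded to some $z\in\{0,1\}^m$ with $\|A(z-x)\|_\infty\in O(1)$. We prove two constrained versions (Theorem~\ref{thm:matroid}).
\begin{itemize}
\item If $x$ is a fractional basis of a matroid, then $z$ can be chosen to be a basis.
\item If $x$ is fractionally independent in one matroid and $x/(1-\eps)$ in another, then $z$ can be chosen independent in both, with error $O(1/\eps)$.
\end{itemize}
In both cases $z$ can be taken random with expectation $x$, and the error bound holds for every outcome. Hence tight constraints stay tight, and any linear cost can be kept from increasing. In particular, the additive violation needed to round the relaxation of the degree-bounded matroid basis problem drops from $2t-1$ \citep{KLS12} to $O(\sqrt t)$.

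The proof has two steps. First, we show that the Koml\'os bound holds inside every compact set, convex or not, in which the number of local degrees of freedom is always proportional to the number of fractional coordinates (Theorem~\ref{thm:round}). Second, we find such a set inside the matroid intersection polytope. It consists of the points $x$ of the first matroid polytope for which the \emph{truncated} vector $\min\{x/(1-\eps),1\}$ lies in the second. This non-convex set contains every common independent set and every point with slack, but avoids the long cycles.

\subsection{Further related work}
The classical unconstrained bounds are due to \citet{BF81}, \citet{S85}, and \citet{B98}. Our first step adapts the spectral approach of the algorithmic proof of the Koml\'os conjecture by \citet{GFL26b}, namely controlling a weighted Gram matrix built from the rows. We claim no novelty for this approach or for the case of the cube. We also use the freezing of large rows from \citet{BF81}, and a quadratic energy term of the kind used by \citet{BDG19} and \citet{BJ26}. Our proof is self-contained and does not invoke the Koml\'os bound.

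That a single matroid leaves a constant fraction of the directions free is the basis of the work of \citet{KLS12}, \citet{BN16}, and \citet{B19}. The second of these papers obtains error $O(\sqrt t\log m)$. \citet{BLRT26} prove a weighted bound that is linear in $t$. For two matroids, \citet{CVZ11} round $(1-\eps)x$ with Chernoff-type concentration, so their error grows with the sizes of the sets. \citet{LOSZ20} round under several matroids by counting tight constraints, as we do. Their output is in general only a union of several independent sets in the additional matroids.

For a common matroid whose ground set splits into $k$ bases, \citet{ALRV26} balance one set or two disjoint sets, and \citet{BLRT26} balance one weight function. These results need no slack and are not implied by ours. Slack assumptions appear in the work of \citet{CS26}, who obtain EF1 for individual agents under a graphic matroid that can be covered by about half as many forests as there are agents.

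\subsection{Roadmap}
Section~\ref{sec:prelim} contains the definitions and two standard tools. We prove the general rounding theorem in Section~\ref{sec:round} and apply it to matroids and multi-color discrepancy in Section~\ref{sec:disc}. Section~\ref{sec:fair} treats fair division, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
We write $[m]=\{1,\dots,m\}$ and $x(S)=\sum_{j\in S}x_j$, and we denote the indicator vector of a set $I$ by $\one_I$. For $x\in[0,1]^E$, let $F(x)=\{j\in E:0<x_j<1\}$. For symmetric matrices, $B\preceq B'$ means that $B'-B$ is positive semidefinite. A matroid $\M$ on a finite set $E$ with rank function $r$ has the polytope
\[
P(\M)=\{x\in[0,1]^E: x(S)\le r(S)\text{ for all }S\subseteq E\}.
\]
Its integral points are the indicator vectors of the independent sets.

\begin{definition}[feasibility and slack]
Let $\M_1,\dots,\M_k$ be matroids on $[m]$ with rank functions $r_1,\dots,r_k$, where $k\ge2$. A coloring $\chi:[m]\to[k]$ is \emph{feasible} if $\chi^{-1}(h)$ is independent in $\M_h$ for every $h$. The matroids have \emph{slack} $\eps\in(0,1/2]$ if $|S|\le(1-\eps)k\,r_h(S)$ for all $h\in[k]$ and $S\subseteq[m]$.
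\end{definition}

The slack condition holds whenever each $\M_h$ covers $[m]$ with at most $(1-\eps)k$ independent sets. The unconstrained problem has slack $1/2$.

\begin{definition}[multi-color discrepancy]
The \emph{discrepancy} of $\chi$ with respect to $S_1,\dots,S_n\subseteq[m]$ is
\[
\max_{h\in[k]}\max_{i\in[n]}\Bigl||\chi^{-1}(h)\cap S_i|-\frac{|S_i|}{k}\Bigr|.
\]
The set system has \emph{degree} at most $t$ if every element lies in at most $t$ of the sets.
\end{definition}

In fair division, $[m]$ is a set of items and each agent $i\in[n]$ has a non-negative additive valuation $v_i$. An \emph{allocation} is the partition $A_h=\chi^{-1}(h)$ given by a coloring, so all items are allocated. The agents may be partitioned into $k$ non-empty groups. Group $h$ has $n_h$ members and receives $A_h$, and $g(i)$ is the group of agent $i$.

\begin{definition}[fairness up to $d$ items]
An allocation is \emph{CD}$d$ if for every agent $i$ and all $h,\ell\in[k]$ there is a set $B\subseteq A_\ell$ with $|B|\le d$ and $v_i(A_h)\ge v_i(A_\ell\setminus B)$. It is \emph{EF}$d$ if this holds whenever $h=g(i)$. It is \emph{PROP}$d$ for agent $i$ if there is a set $B\subseteq[m]\setminus A_{g(i)}$ with $|B|\le d$ and $v_i(A_{g(i)})+v_i(B)\ge v_i([m])/k$.
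\end{definition}

The next definition isolates the property that our rounding needs.

\begin{definition}[flexibility]
Let $s\ge1$. A compact set $X\subseteq[0,1]^E$ is \emph{$s$-flexible} if for every $x\in X$ there is a linear subspace $L\subseteq\R^E$ with $\dim L\ge|F(x)|/s$ such that, for each $u\in L$, we have $x+\tau u\in X$ whenever $|\tau|$ is sufficiently small.
\end{definition}

Such a subspace is necessarily supported on $F(x)$. Table~\ref{tab:results} compares our bounds with earlier ones.

\begin{table}[h]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|l|l|}\hline
quantity & our bound & previous bound & reference\\\hline
error, one matroid & $O(\sqrt t)$ & $2t-1$ & \citet{KLS12}\\
 & & $O(\sqrt t\log m)$ & \citet{BN16}\\
error, two matroids & $O(\sqrt t/\eps)$ & grows with the set sizes & \citet{CVZ11}\\
feasible $k$-coloring & $O(\sqrt t/\eps)$ & $O(1)$ for one set, common matroid & \citet{ALRV26}\\
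CD$d$ and EF$d$ & $O(\sqrt t/\eps)$ & $O(\sqrt n)$, no constraints & \citet{MS22}\\
PROP$d$ in group $h$ & $O(\sqrt{n_h}/\eps)$ & $O(\max_\ell\sqrt{n_\ell})$, no constraints & \citet{MM26}\\\hline
\end{tabular}
\caption{Here $t\le n$ bounds the number of sets containing an element, or the number of agents who value an item, and $\eps$ is the slack.}
\label{tab:results}
\end{table}

Our first tool is the usual uncrossing lemma, together with a count of the resulting constraints.

\begin{lemma}\label{lem:blocks}
Let $y\in P(\M)$. There are disjoint sets $C_1,\dots,C_b\subseteq F(y)$ such that $y+u\in P(\M)$ for every sufficiently small $u$ that is supported on $F(y)$ and satisfies $u(C_1)=\dots=u(C_b)=0$. Moreover, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:blocks}
b\le\sum_{j\in F(y)}\bigl(\theta y_j+(1-\theta)(1-y_j)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Call $S$ tight if $y(S)=r(S)$. By submodularity, unions and intersections of tight sets are tight. Take a maximal chain $\emptyset=R_0\subset\dots\subset R_p$ of tight sets. If $S$ is tight, then so are $R_p\cup S$ and each $R_{a-1}\cup(S\cap R_a)$. By maximality, $S$ is a union of differences $R_a\setminus R_{a-1}$.

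Let $C_1,\dots,C_b$ be the non-empty sets among the $(R_a\setminus R_{a-1})\cap F(y)$. A vector $u$ as in the statement preserves all tight constraints, and it violates no other constraint if it is small. Finally, $y(C_a)$ and $|C_a|-y(C_a)$ are positive integers. So each $C_a$ contributes at least $1$ to the sum in \eqref{eq:blocks}.
\end{proof}

Our second tool is the perturbation formula for a simple eigenvalue.

\begin{lemma}[see {\citealp[Chapter~II]{K95}}]\label{lem:perturb}
Let $\Gamma(\tau)$ be a real symmetric matrix that depends analytically on $\tau$. Suppose that $\Gamma(0)$ has eigenvalues $\mu_1>\mu_2\ge\mu_3\ge\cdots$ with orthonormal eigenvectors $p_1,p_2,\dots$. Then the largest eigenvalue $\mu(\tau)$ is analytic near $0$, and at $\tau=0$,
\[
\mu'=\ip{p_1}{\Gamma'p_1},\qquad
\mu''=\ip{p_1}{\Gamma''p_1}+2\sum_{l\ge2}\frac{\ip{p_l}{\Gamma'p_1}^2}{\mu_1-\mu_l}.
\]
\end{lemma}

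We also use the Perron--Frobenius theorem. The largest eigenvalue of a symmetric matrix with positive entries is simple and has a positive eigenvector. It does not increase when entries are decreased, as long as they remain non-negative.

\section{A rounding theorem for flexible sets}\label{sec:round}
The goal of this section is the following result.

\begin{theorem}\label{thm:round}
Let $X\subseteq[0,1]^E$ be $s$-flexible, and let $A$ be a real matrix whose columns are indexed by $E$ and have Euclidean norm at most $1$. Then every $x^0\in X$ is a convex combination of points $z\in X\cap\{0,1\}^E$ that satisfy $\|A(z-x^0)\|_\infty\le500s$.
\end{theorem}

We move $x^0$ inside $X$ until it becomes integral. A row with much weight on the fractional coordinates is kept at error zero. Every other row is protected by a barrier, and the barriers are combined into one matrix whose largest eigenvalue we keep bounded. This costs only a small number of linear constraints compared with the number of fractional coordinates, so flexibility always leaves a direction in which to move.

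\begin{proof}
Set
\[
\kappa=125s\qquad\text{and}\qquad\lambda=\kappa^{-3}.
\]
Append to $A$ the negative of each row, and denote the resulting rows by $a_i=(a_{ij})_{j\in E}$. Then
\begin{equation}\label{eq:columns}
\sum_ia_{ij}^2\le2\qquad\text{for every }j\in E.
\end{equation}
Fix $c\in\R^E$. We will find $z\in X\cap\{0,1\}^E$ with $\ip cz\le\ip c{x^0}$ and $\ip{a_i}{z-x^0}\le4\kappa$ for all $i$. Since $c$ is arbitrary, the theorem then follows from the separating hyperplane theorem.

A \emph{state} consists of the following data:
\begin{itemize}
\item a point $x\in X$ and a set $J\supseteq F(x)$ of \emph{active} coordinates;
\item for each row $i$, a set $T_i\subseteq\{j\in J:a_{ij}\ne0\}$ of \emph{tracked} coordinates and a label, \emph{heavy} or \emph{light}, where $T_i=\{j\in J:a_{ij}\ne0\}$ if $i$ is heavy;
\item for each light row $i$, a real number $\gamma_i$.
\end{itemize}
Let $b_i\in\R^J$ have entry $a_{ij}^2$ for $j\in T_i$ and $0$ elsewhere, and let $G_i=\sum_{j\in T_i}a_{ij}^2$. For a light row define
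\[
\sigma_i(x)=\gamma_i-\sum_{j\in T_i}a_{ij}x_j,\qquad
q_i(x)=\sigma_i(x)^2-\kappa\sum_{j\in T_i}a_{ij}^2x_j(1-x_j).
\]
When all $q_i(x)$ are positive, define the $J\times J$ matrices
\[
\Gamma_0(x)=\sum_{i\text{ light}}\frac{b_ib_i^\top}{q_i(x)^2},\qquad
\Gamma(x)=\Gamma_0(x)+\frac{\lambda}{12}\Bigl(\sum_{i\text{ heavy}}\diag(b_i)+\frac{\one\one^\top}{|E|}\Bigr).
\]
All entries of $\Gamma(x)$ are positive, and \eqref{eq:columns} gives
\begin{equation}\label{eq:sandwich}
\Gamma_0(x)\preceq\Gamma(x)\preceq\Gamma_0(x)+\frac\lambda4I.
\end{equation}
The state is \emph{valid} if
\begin{enumerate}
\item[(V1)] $\ip{a_i}{x-x^0}=0$ for every heavy row;
\item[(V2)] $\sigma_i(x)>0$ and $q_i(x)>0$ for every light row;
\item[(V3)] $\Gamma(x)\preceq\lambda I$.
\end{enumerate}
Initially $x=x^0$, $J=E$, and all rows are heavy. This state is valid by \eqref{eq:sandwich}.

We use three operations, none of which changes $x$.
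\begin{enumerate}
\item[(O1)] If $j\in J$ and $x_j\in\{0,1\}$, delete $j$ from $J$ and from every $T_i$.
\item[(O2)] If $i$ is heavy and $G_i\le\kappa$, make it light and choose $\gamma_i$ so that $\sigma_i(x)=2\kappa$.
\item[(O3)] If $i$ is light, $j\in T_i$, and $a_{ij}^2>G_i/\kappa$, delete $j$ from $T_i$.
\end{enumerate}
Whenever the set $T_i$ of a light row shrinks, we reset $\gamma_i$ so that $\sigma_i(x)$ keeps its value. A state is \emph{reduced} if no operation applies.

\begin{lemma}\label{lem:operations}
The three operations preserve validity.
\end{lemma}

\begin{proof}
Operation (O1) changes no value $\sigma_i(x)$ or $q_i(x)$, and it replaces $\Gamma$ by a principal submatrix.

After (O2), we have $q_i(x)\ge4\kappa^2-\kappa G_i/4\ge15\kappa^2/4$. The Cauchy--Schwarz inequality gives $b_ib_i^\top\preceq G_i\diag(b_i)$. Hence the new term of $\Gamma$ satisfies
\[
\frac{b_ib_i^\top}{q_i(x)^2}\preceq\frac{16}{225\kappa^3}\diag(b_i)\preceq\frac\lambda{12}\diag(b_i),
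\]
and the right-hand side is the term that it replaces.

Operation (O3) does not decrease $q_i(x)$, and it sets one entry of $b_i$ to zero. No entry of $\Gamma$ increases, so neither does its largest eigenvalue.
\end{proof}

For a valid state, let $V$ be the set of points of $X$ that agree with $x$ outside $J$ and satisfy (V1)--(V3) when all other data are kept fixed. This set is compact. Indeed, if $i$ is light and $T_i\ne\emptyset$, then (V3) gives $q_i\ge\|b_i\|_2/\sqrt\lambda>0$ throughout $V$, and $\sigma_i\ge\sqrt{q_i}$. If $T_i=\emptyset$, then $\sigma_i$ and $q_i$ are constant. So the strict inequalities in (V2) pass to limits.

The next lemma is the main step.

\begin{lemma}\label{lem:direction}
In a valid reduced state with $J\ne\emptyset$, there is a vector $u\ne0$ such that $x+\tau u\in V$ whenever $|\tau|$ is sufficiently small.
\end{lemma}

\begin{proof}
Since the state is reduced, $J=F(x)$. Let $N=|J|$, and let $L\subseteq\R^J$ be the subspace given by flexibility, so $\dim L\ge N/s$. Each heavy row has $G_i>\kappa$, so by \eqref{eq:columns} there are at most $2N/\kappa<N/s$ heavy rows. If the largest eigenvalue of $\Gamma(x)$ is below $\lambda$, then any non-zero $u\in L$ orthogonal to the heavy rows works, by continuity.

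Assume from now on that the largest eigenvalue equals $\lambda$. Let $\lambda=\mu_1>\mu_2\ge\cdots$ be the eigenvalues, with orthonormal eigenvectors $p=p_1,p_2,\dots$, where $p$ is positive. We omit the argument $x$. Call a light row \emph{critical} if $q_i<\kappa G_i$.

\begin{claim}\label{claim:count}
There are at most $N/\kappa$ critical rows, and at most $4N/\kappa$ indices $l$ with $\mu_l>\lambda/2$.
\end{claim}

\begin{proof}
By (V3) and \eqref{eq:sandwich},
\begin{equation}\label{eq:mass}
\sum_{i\text{ light}}\frac{G_i^2}{q_i^2}=\one^\top\Gamma_0\one\le\lambda N.
\end{equation}
A critical row contributes more than $\kappa^{-2}$ to this sum, so there are at most $\kappa^2\lambda N=N/\kappa$ of them.

Since (O3) does not apply, every light row has $\|b_i\|_2^2\le G_i^2/\kappa$. Thus \eqref{eq:mass} gives $\tr\Gamma_0\le\lambda N/\kappa$. At most $4N/\kappa$ eigenvalues of $\Gamma_0$ can therefore exceed $\lambda/4$, and the second statement follows from \eqref{eq:sandwich}.
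\end{proof}

For $u\in\R^J$, let primes denote derivatives at $\tau=0$ along the line $x+\tau u$. First derivatives are linear in $u$. Let $W$ be the subspace of those $u\in L$ for which
\[
\ip{a_i}{u}=0\ \ (i\text{ heavy}),\qquad
q_i'=0\ \ (i\text{ critical}),\qquad
\ip{p_l}{\Gamma'p}=0\ \ (\mu_l>\lambda/2).
\]
By Claim~\ref{claim:count},
\begin{equation}\label{eq:dimension}
\dim W\ge\frac Ns-\frac{7N}\kappa\ge\frac N{2s}.
\end{equation}
A small move along any $u\in W$ stays in $X$ and preserves (V1) and (V2). It remains to preserve (V3). Let $\mu(\tau)$ be the largest eigenvalue of $\Gamma(x+\tau u)$. The constraint with $l=1$ and Lemma~\ref{lem:perturb} give $\mu'=0$ for all $u\in W$.

To bound $\mu''$, put $\beta_i=\ip{b_i}{p}^2/q_i^3$ for each light row, and define
\[
D=\sum_{i\text{ light}}\beta_i\diag(b_i),\qquad
B=\sum_{\substack{i\text{ light}\\ \text{not critical}}}\frac{\beta_i}{q_i}\,\nabla q_i\,\nabla q_i^\top.
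\]

\begin{claim}\label{claim:second}
For every $u\in W$, we have $\mu''\le22\,u^\top Bu-4\kappa\,u^\top Du$. Moreover, $B_{jj}\le11D_{jj}$ for all $j\in J$.
\end{claim}

\begin{proof}
All sums over $i$ in this proof range over the light rows. Write $w_i=q_i^{-2}$. The matrix with columns $\sqrt{w_i}\,b_i$ has squared operator norm $\|\Gamma_0\|\le\lambda$. Since $\Gamma'p=\sum_iw_i'\ip{b_i}{p}b_i$, it follows that
\[
\|\Gamma'p\|_2^2\le\lambda\sum_i\frac{(w_i')^2}{w_i}\ip{b_i}{p}^2.
\]
For $u\in W$, only indices with $\mu_l\le\lambda/2$ contribute to the sum in Lemma~\ref{lem:perturb}. Hence
\begin{align*}
\mu''&\le\ip{p}{\Gamma''p}+\frac4\lambda\|\Gamma'p\|_2^2
\le\sum_i\ip{b_i}{p}^2\Bigl(w_i''+\frac{4(w_i')^2}{w_i}\Bigr)
=\sum_i\beta_i\Bigl(\frac{22(q_i')^2}{q_i}-2q_i''\Bigr).
\end{align*}
The equality uses $w_i'=-2q_i'/q_i^3$ and $w_i''=6(q_i')^2/q_i^4-2q_i''/q_i^3$. Now $q_i'=0$ for critical rows, while every light row satisfies
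\[
q_i''=2\Bigl(\sum_{j\in T_i}a_{ij}u_j\Bigr)^2+2\kappa\sum_{j\in T_i}a_{ij}^2u_j^2\ge2\kappa\,u^\top\diag(b_i)\,u.
\]
This proves the first statement.

For the second, let $i$ be light and not critical, so $\kappa G_i\le q_i$. Then $\sigma_i^2\le q_i+\kappa G_i/4\le5q_i/4$. For $j\in T_i$ we also have $\kappa|a_{ij}|\le\sqrt{\kappa G_i}\le\sqrt{q_i}$, because (O3) does not apply. Therefore
\[
|\partial_jq_i|\le2\sigma_i|a_{ij}|+\kappa a_{ij}^2\le(\sqrt5+1)\sqrt{q_i}\,|a_{ij}|.
\]
For $j\notin T_i$ the derivative vanishes. Since $(\sqrt5+1)^2<11$, the claim follows.
\end{proof}

Let $J'$ be the set of coordinates tracked by some light row. As $p$ is positive, $D_{jj}>0$ exactly when $j\in J'$. If some non-zero $u\in W$ vanishes on $J'$, then $\Gamma$ is constant along $u$ and we are done.

Otherwise $D$ is positive definite on $W$. Choose a basis $u^1,\dots,u^{\dim W}$ of $W$ such that the vectors $D^{1/2}u^a$ are orthonormal. The matrix $B$ is positive semidefinite and supported on $J'\times J'$. Restricting both matrices to $J'$ and using Claim~\ref{claim:second}, we get
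\[
\sum_a(u^a)^\top Bu^a\le\tr\bigl(D^{-1/2}BD^{-1/2}\bigr)\le11N.
\]
By \eqref{eq:dimension}, some $u=u^a$ has $u^\top Bu\le22s$ and $u^\top Du=1$. For this vector, Claim~\ref{claim:second} gives $\mu''\le484s-500s<0$. Since $\mu'=0$, we have $\mu(\tau)\le\lambda$ for all small $|\tau|$, as required.
\end{proof}

We now construct $z$. Apply the operations until the state is reduced, and stop if $J=\emptyset$. Otherwise, among the minimizers of $\ip c{\cdot}$ on $V$, move to one of largest Euclidean norm. The new point is not the midpoint of two distinct points of $V$. By Lemma~\ref{lem:direction}, the new state is therefore not reduced, and we repeat.

Only finitely many operations can be performed in total. So the process ends with $J=\emptyset$, at a point $z\in X\cap\{0,1\}^E$. No move increases the cost, and hence $\ip cz\le\ip c{x^0}$.

It remains to bound the error of a row $i$. All rows are light at the end. When row $i$ became light, it had error zero, $\sigma_i=2\kappa$, and $G_i\le\kappa$. From then on, the total error caused by coordinates while they are tracked equals the decrease of $\sigma_i$. This is less than $2\kappa$ by (V2).

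A coordinate deleted by (O1) never moves again. A coordinate $j$ deleted from $T_i$ by (O3) causes a further error of at most $|a_{ij}|$. At its deletion, $\sqrt{G_i}$ decreases by at least
\[
\frac{a_{ij}^2}{2\sqrt{G_i}}\ge\frac{|a_{ij}|}{2\sqrt\kappa}.
\]
Since $\sqrt{G_i}$ starts at no more than $\sqrt\kappa$ and never increases, these errors sum to at most $2\kappa$. Altogether $\ip{a_i}{z-x^0}\le4\kappa=500s$.
\end{proof}

Theorem~\ref{thm:round} is tight up to a constant for \emph{every} $0/1$ polytope of positive dimension. Let $s$ be the largest Hamming distance between the ends of an edge. The direction space of the minimal face containing $x$ has a basis of edge directions, and their supports cover $F(x)$. So the polytope is $s$-flexible. Conversely, the midpoint of a longest edge is a convex combination of its two ends only, and a single row of signs then forces error $s/2$.

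\section{Bounds for matroids and multi-color discrepancy}\label{sec:disc}
We now state the results for matroids (Theorem~\ref{thm:matroid}) and for feasible colorings (Theorems~\ref{thm:color} and~\ref{thm:lower}). The proofs follow in the same order.

\begin{theorem}\label{thm:matroid}
Let $\M$ and $\N$ be matroids on $E$, and let $A$ be a real matrix whose columns are indexed by $E$ and have Euclidean norm at most $1$.
\begin{enumerate}
\item[(a)] For every $x\in P(\M)$, there is a random independent set $I$ of $\M$ with $\mathbb E[\one_I]=x$ that always satisfies $\|A(\one_I-x)\|_\infty\le1000$.
\item[(b)] For every $\eps\in(0,1/2]$ and $x\in P(\M)\cap(1-\eps)P(\N)$, there is a random set $I$, independent in both matroids, with $\mathbb E[\one_I]=x$ that always satisfies $\|A(\one_I-x)\|_\infty\le1500/\eps$.
\end{enumerate}
In both cases, if $x(E)$ equals the rank of $\M$, then $I$ is always a basis of $\M$.
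\end{theorem}

For a set system of degree at most $t$, we take $A$ to be the incidence matrix divided by $\sqrt t$. This gives the bounds for one and two matroids in Table~\ref{tab:results}.

\begin{theorem}\label{thm:color}
Let $\M_1,\dots,\M_k$ be matroids on $[m]$ with slack $\eps$. For $j\in[m]$ and $h\in[k]$, let $a_{j,h}$ be vectors of Euclidean norm at most $1$, in any common dimension. Then there is a feasible coloring $\chi$ with
\[
\Bigl\|\sum_{j\in[m]}a_{j,\chi(j)}-\frac1k\sum_{j\in[m]}\sum_{h\in[k]}a_{j,h}\Bigr\|_\infty\le\frac{1500}\eps.
\]
In particular, every set system of degree at most $t$ has a feasible coloring of discrepancy at most $1500\sqrt t/\eps$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1/6]$ and let $t$ be a power of two. There are two matroids with slack $\eps$, and a system of $10t$ sets of degree at most $t$, for which every feasible $2$-coloring has discrepancy $\Omega(\sqrt t/\eps)$.
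\end{theorem}

Thus the worst-case discrepancy of $n$ sets in two colors is $\Theta(\sqrt n/\eps)$. For constant $\eps$ and every $k$, it is $\Theta(\sqrt n)$, because the unconstrained $k$-color discrepancy can already be $\Omega(\sqrt n)$ \citep{MM26}.

\subsection{Proof of Theorem~\ref{thm:matroid}}
Lemma~\ref{lem:blocks} with $\theta=1/2$ shows that $P(\M)$ is $2$-flexible. So part (a) follows from Theorem~\ref{thm:round}.

For part (b), define the truncated vector $\hat x$ by $\hat x_j=\min\{x_j/(1-\eps),1\}$, and let
\[
X=\{x\in P(\M):\hat x\in P(\N)\}.
\]
This set is compact and contains $P(\M)\cap(1-\eps)P(\N)$. An integral point satisfies $\hat x=x$, so the integral points of $X$ are exactly the common independent sets. Part (b) now follows from Theorem~\ref{thm:round} and the next lemma.

\begin{lemma}\label{lem:flexible}
The set $X$ is $(3/\eps)$-flexible.
\end{lemma}

\begin{proof}
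Let $x\in X$ and $y=\hat x$. Then $F(y)=\{j:0<x_j<1-\eps\}\subseteq F(x)$. Apply Lemma~\ref{lem:blocks} to $x$ in $\M$ and to $y$ in $\N$, obtaining $b_1$ and $b_2$ sets respectively. Let $L$ be the space of vectors supported on $F(x)$ that sum to zero on each of these sets.

Let $u\in L$, let $\bar u$ agree with $u$ on $F(y)$ and vanish elsewhere, and let $|\tau|$ be small. Then $x+\tau u\in P(\M)$ and $y+\tau\bar u/(1-\eps)\in P(\N)$. The truncation of $x+\tau u$ is coordinatewise at most the latter vector: the two agree where $y_j<1$, and the latter equals $1$ elsewhere. Since $P(\N)$ is closed under decreasing non-negative coordinates, $x+\tau u\in X$.

We now bound the dimension. Let $\alpha=\eps/3$. Use \eqref{eq:blocks} with $\theta=1-\alpha$ for $\M$ and with $\theta=2\alpha$ for $\N$ to get
\[
b_1+b_2\le\sum_{j\in F(x)}\bigl((1-\alpha)x_j+\alpha(1-x_j)\bigr)+\sum_{j\in F(y)}\bigl(2\alpha y_j+(1-2\alpha)(1-y_j)\bigr).
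\]
A coordinate in $F(x)\setminus F(y)$ contributes at most $1-\alpha$. For $j\in F(y)$ we have $x_j=(1-\eps)y_j$, so its total contribution is an affine function of $y_j\in[0,1]$. At $y_j=0$ this function equals $1-\alpha$. At $y_j=1$ it equals
\[
1-\eps+\alpha+2\alpha\eps\le1-\alpha,
\]
where we used $\eps=3\alpha$ and $\eps\le1/2$. Hence $b_1+b_2\le(1-\alpha)|F(x)|$, and $\dim L\ge\alpha|F(x)|$.
\end{proof}

Finally, $|I|$ never exceeds the rank of $\M$. If its expectation equals this rank, then $I$ is always a basis. \qed

\subsection{Proof of Theorem~\ref{thm:color}}
Let $E=[m]\times[k]$. Let $\M$ be the partition matroid that allows at most one pair $(j,h)$ for each $j$. Let $\N$ be the direct sum of the matroids $\M_h$, placed on the sets $[m]\times\{h\}$. The vector $x$ with all entries $1/k$ lies in $P(\M)$ and has total mass $m$, the rank of $\M$. The slack condition says that $x\in(1-\eps)P(\N)$. Apply Theorem~\ref{thm:matroid}(b) with columns $a_{j,h}$. Every outcome is a basis of $\M$ that is independent in $\N$, and so is a feasible coloring.

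For a set system, index the coordinates by $[n]\times[k]$. Let $a_{j,h}$ have entry $1/\sqrt t$ in coordinate $(i,h)$ whenever $j\in S_i$, and $0$ elsewhere. These vectors have norm at most $1$, and the claimed bound follows. \qed

\medskip
The same proof applies when each matroid is only known to cover $[m]$ with $k$ independent sets. Taking all entries of $x$ equal to $(1-\eps)/k$ gives a feasible partial coloring in which each color appears $(1-\eps)|S_i|/k\pm1500\sqrt t/\eps$ times in each $S_i$.

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $\ell=\lfloor(1/\eps-1)/5\rfloor\ge1$, so $\ell\in\Omega(1/\eps)$. Arrange $10\ell$ elements on a cycle, and let $P_1$ and $P_2$ be its two perfect matchings. For $h\in\{1,2\}$, call a set independent in $\M_h$ if it contains at most one whole pair of $P_h$. This is a matroid, being the union of a partition matroid and a uniform matroid of rank one.

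A set $S$ that meets $a$ pairs of $P_h$ has rank $\min\{|S|,a+1\}$. Since $a+1\le5\ell+1\le1/\eps$, we have $|S|\le2a\le2(1-\eps)(a+1)$. Also $|S|\le2(1-\eps)|S|$. So the two matroids have slack $\eps$.

Divide the cycle into five arcs of $2\ell$ elements, and let $Z_e$ consist of the $\ell$ elements in even positions of arc $e\in[5]$.

\begin{claim}\label{claim:mono}
In every feasible $2$-coloring, some $Z_e$ is monochromatic.
\end{claim}

\begin{proof}
Let $f_{h,c}$ be the number of pairs of $P_h$ with both elements in color $c$. Feasibility gives $f_{1,1}\le1$ and $f_{2,2}\le1$. Counting the elements of color $1$ along each matching gives $f_{1,1}-f_{1,2}=f_{2,1}-f_{2,2}$, so $f_{1,2}+f_{2,1}\le2$. Thus at most four edges of the cycle are monochromatic, and the colors alternate along one of the five arcs.
\end{proof}

Take the direct sum of $t$ copies of this construction, which preserves the slack. Denote the copies of $Z_e$ by $Z_{c,e}$ for $c\in[t]$, and let $H$ be a $t\times t$ Hadamard matrix. For $i\in[t]$ and $e\in[5]$, define
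\[
S_{i,e}^+=\bigcup_{c:\,H_{ic}=1}Z_{c,e},\qquad S_{i,e}^-=\bigcup_{c:\,H_{ic}=-1}Z_{c,e}.
\]
These $10t$ sets form a system of degree at most $t$.

For a feasible coloring $\chi$, let $y^e\in\R^t$ have entries $y^e_c=|\chi^{-1}(1)\cap Z_{c,e}|-\ell/2$. By Claim~\ref{claim:mono},
\[
\sum_{e\in[5]}\|Hy^e\|_2^2=t\sum_{e\in[5]}\|y^e\|_2^2\ge\frac{t^2\ell^2}4.
\]
Hence $|(Hy^e)_i|\ge\ell\sqrt t/(2\sqrt5)$ for some $i$ and $e$. This entry is the difference between the deviations of color $1$ on $S_{i,e}^+$ and on $S_{i,e}^-$. So the discrepancy is at least $\ell\sqrt t/(4\sqrt5)$. \qed

\section{Upper bounds for envy-freeness and proportionality}\label{sec:fair}
We turn to fair division with arbitrary non-negative additive valuations. In both theorems, bundle $A_h$ must be independent in $\M_h$, and the matroids have slack $\eps$.

\begin{theorem}\label{thm:cd}
Suppose that each item has positive value for at most $t\ge1$ agents; one may always take $t=n$. Then there is a feasible allocation that is \emph{CD}$d$ for $d=4\lceil1500\sqrt t/\eps\rceil$. It is therefore \emph{EF}$d$ for every partition of the agents into groups.
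\end{theorem}

\begin{theorem}\label{thm:prop}
There is a feasible allocation that, for every $h\in[k]$, is \emph{PROP}$d_h$ for all members of group $h$, where $d_h=2\lceil1500\sqrt{n_h}/\eps\rceil$.
\end{theorem}

For constant $\eps$, these bounds match the unconstrained lower bounds of \citet{MM26}, which are $\Omega(\sqrt n)$ for consensus division and $\Omega(\sqrt{n/k})$ for proportionality with groups of equal size. For $k=2$, the bound for CD$d$ is also optimal in $\eps$. To see this, use the sets of Theorem~\ref{thm:lower} as binary valuations and note that a CD$d$ allocation has discrepancy at most $d/2$.

Both proofs treat the most valuable items of each agent separately, following the reductions of \citet{MS22} and \citet{MM26}.

\subsection{Proof of Theorem~\ref{thm:cd}}
Let $\Delta=\lceil1500\sqrt t/\eps\rceil$. Let $L_i$ consist of the $3k\Delta$ most valuable items of agent $i$ among those of positive value, or of all such items if there are fewer. Let $R_i=[m]\setminus L_i$, and let $\pi_i$ be her largest value for an item of $R_i$, with $\pi_i=0$ if $R_i$ is empty.

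Associate two weight functions with agent $i$. The first is the indicator of $L_i$. The second equals $v_i/\pi_i$ on $R_i$ and $0$ on $L_i$; it is identically zero if $\pi_i=0$. Every item has at most $t$ non-zero weights, all in $[0,1]$. We apply Theorem~\ref{thm:color} with one coordinate for each weight function and color, scaled by $1/\sqrt t$. This gives a feasible allocation such that, for all $i$ and $h$,
\begin{equation}\label{eq:balanced}
\Bigl||A_h\cap L_i|-\frac{|L_i|}k\Bigr|\le\Delta,\qquad
\Bigl|v_i(A_h\cap R_i)-\frac{v_i(R_i)}k\Bigr|\le\Delta\pi_i.
\end{equation}

Fix $i$, $h$, and $\ell$, and let $B=A_\ell\cap L_i$. Then $|B|\le4\Delta$. If $\pi_i=0$, then $v_i(A_\ell\setminus B)=0$ and there is nothing more to prove. Otherwise $|L_i|=3k\Delta$, so $A_h$ contains at least $2\Delta$ items of $L_i$, each worth at least $\pi_i$. By \eqref{eq:balanced},
\[
v_i(A_h)\ge2\Delta\pi_i+\frac{v_i(R_i)}k-\Delta\pi_i\ge v_i(A_\ell\cap R_i)=v_i(A_\ell\setminus B).
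\]
This is the condition for CD$d$. \qed

\subsection{Proof of Theorem~\ref{thm:prop}}
Let $\Delta_h=\lceil1500\sqrt{n_h}/\eps\rceil$. For an agent $i$ in group $h$, order the items by decreasing value. Let $L_i$ consist of the first $\min\{m,k\Delta_h\}$ items, and let $K_i\subseteq L_i$ consist of the first $\min\{m,2\Delta_h\}$. Define $R_i$ and $\pi_i$ from $L_i$ as in the previous proof.

The first $\min\{m,\Delta_h\}$ items are worth at least $v_i(L_i)/k$. If $\pi_i>0$, then $K_i$ contains $\Delta_h$ further items, each worth at least $\pi_i$. Therefore
\begin{equation}\label{eq:top}
v_i(K_i)\ge\frac{v_i(L_i)}k+\Delta_h\pi_i.
\end{equation}

Apply Theorem~\ref{thm:color} with one coordinate per agent. Coordinate $i$ of $a_{j,h}$ is $v_i(j)/(\pi_i\sqrt{n_h})$ if $g(i)=h$, $j\in R_i$, and $\pi_i>0$, and it is zero otherwise. These vectors have norm at most $1$. We obtain a feasible allocation in which every agent $i$ of group $h$ has
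\[
v_i(A_h\cap R_i)\ge\frac{v_i(R_i)}k-\Delta_h\pi_i.
\]
Let $B=K_i\setminus A_h$, so $|B|\le2\Delta_h$. Together with \eqref{eq:top}, this gives
\[
v_i(A_h)+v_i(B)\ge v_i(K_i)+v_i(A_h\cap R_i)\ge\frac{v_i([m])}k,
\]
as required. \qed

\section{Conclusion}\label{sec:open}
The Koml\'os bound holds in every matroid polytope, and in the intersection of two matroid polytopes at every point with constant slack in one of them. As a result, the optimal orders of multi-color discrepancy and consensus division are unchanged by matroid constraints with constant slack, and corresponding guarantees hold for envy-freeness and proportionality.

Three questions remain. First, our lower bound uses two different matroids. We do not know whether any slack is needed when all colors share one matroid. By Theorem~\ref{thm:round}, it would suffice to find an $O(1)$-flexible set of fractional partitions into bases that contains the uniform one. Second, we have shown that the factor $1/\eps$ is necessary only for two colors. For large $k$, a constant number of spare colors might already give discrepancy $O(\sqrt t)$. Third, our theorems are existence results. The direction in Lemma~\ref{lem:direction} is found by linear algebra, but we have not analyzed the running time of a discretized version of the process.

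\end{document}
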